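\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\oInt}{\overline{Int}}
\DeclareMathOperator{\re}{Re}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\MU{\cM^{\rm U}}
\def\tU{\widetilde{U}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\om{\omega}
\def\si{\sigma}
\def\vep{\varepsilon}
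\def\vph{\varphi}

\title[Classification of Rohlin flows]
{A short proof of the classification of Rohlin flows on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Masuda and Tomatsu
that classifies Rohlin flows on an arbitrary von Neumann algebra with
separable predual. The proof rests on one averaging lemma.
It needs neither 2-cohomology vanishing nor disintegration,
and it makes no case distinctions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of Rohlin flows
on von Neumann algebras.
Our aim is to reprove it, in full generality, by a short argument.

A flow has the Rohlin property if it has approximately central unitaries
that are approximate eigenvectors for any prescribed frequency.
Kishimoto introduced this property for C$^*$-algebras \cite{Ki},
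and Kawamuro transferred it to the hyperfinite II$_1$ factor \cite{Kaw}.
Masuda and Tomatsu defined it for all von Neumann algebras
and obtained the following result \cite[Theorems 1 and 5.14]{MT},
which we prove as Theorem \ref{thm:main}.

\begin{thme}[Masuda--Tomatsu]\label{thme:main}
Two Rohlin flows $\al$ and $\be$ on a von Neumann algebra $\cM$
with separable predual are strongly cocycle conjugate
if and only if $\al_t\be_{-t}\in\oInt(\cM)$ for every $t\in\R$.
\end{thme}

Among its uses is the recent theorem of Houdayer and Marrakchi
that the hyperfinite II$_1$ factor has only one outer flow
with full Connes spectrum, up to cocycle conjugacy \cite{HM}.

The proof in \cite{MT} develops a lifting theory for Borel unitary paths
in ultraproducts, proves a quantitative 2-cohomology vanishing theorem
and an approximate 1-cohomology vanishing theorem,
and then runs the Evans--Kishimoto intertwining argument \cite{EK}.
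This covers the centrally ergodic flows, except those that act on the center
as the translation on $L^\infty(\R)$, which are handled by groupoid methods.
The general case follows by disintegration and measurable selection.
The later theorems of Shimada \cite{Sh} and Nishihara \cite{Ni1,Ni2},
for other groups acting on factors, are modeled on this proof.
The closest earlier work to ours is that of Szab\'o \cite{Sz}.
He classified Rohlin flows on C$^*$-algebras that satisfy certain bounds
on lengths of unitary paths, and he showed there that 2-cohomology can be
avoided by constructing coboundaries directly.

Our main tool is Lemma \ref{lem:average}.
The usual Rohlin tower is the spectral measure of a Rohlin unitary $v$.
In \cite[Lemma 5.2]{MT} it has to be uniformly distributed
and independent of $\cM$, and this is why the center causes trouble.
We use all the rotations $zv$, $|z|=1$, together,
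and select a good $z$ only at the end.
Uniform distribution and independence are then automatic.
Moreover, one explicit sequence of unitaries on a Hilbert space
turns the required estimates into strong limits of products of operators,
so no paths have to be lifted from an ultraproduct.
Two applications of the lemma give the hypotheses of an elementary statement
about complete metric spaces (Lemma \ref{lem:meet}),
which replaces the inductive estimates of the intertwining argument.

To our knowledge, the averaging lemma and the resulting proof are new.
The other ideas have the following sources.
Averaging along a Rohlin unitary, and its use for 1-cocycles
in Proposition \ref{prop:vanish}, come from \cite{Ki,Kaw,MT}.
Proposition \ref{prop:dense} follows the idea of \cite[Section 2]{Sz}.
Lemma \ref{lem:meet} is an abstract form of the back-and-forth argument
of \cite{EK}, and its hypothesis is a familiar one in the study of
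generic orbits of Polish groups (cf.\ \cite[Section 3]{KR}).
From \cite{MT} we use definitions, but no results.

Section 2 fixes notation and the topologies on flows and cocycles.
In Section 3 we recall the Rohlin property and express it by sequences.
Section 4 contains the proof of Theorem \ref{thme:main},
and Section 5 records a by-product.

\section{Preliminary}

\subsection{Notation}
Throughout, $\cM$ is a von Neumann algebra with separable predual.
It acts on its standard Hilbert space $\cH$, which is separable,
and $J$ is the modular conjugation.
The unitary group $\MU$ carries the strong topology.
The group $\Aut(\cM)$ carries the $u$-topology,
that is, pointwise norm convergence on $\cM_*$.
Both are Polish groups.
The closure $\oInt(\cM)$ of the inner automorphisms
is a closed normal subgroup of $\Aut(\cM)$.

By \cite{Ha}, the standard implementation $\theta\mapsto U(\theta)$
is an isomorphism of topological groups from $\Aut(\cM)$
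onto a strongly closed group of unitaries on $\cH$, and
\[
U(\theta)xU(\theta)^*=\theta(x),\quad U(\Ad w)=wJwJ
\quad\mbox{for }x\in\cM,\ w\in\MU.
\]
Hence $w\mapsto\Ad w$ is continuous.
Also, $\theta_n(x_n)\to\theta(x)$ strongly if $\theta_n\to\theta$
and $(x_n)_n$ is a bounded sequence converging strongly to $x$.

Fix a total sequence $(\xi_j)_j$ in $\cH$ with $\sum_j\|\xi_j\|^2=1$, and put
\[
d(A,B):=\Big(\sum_j\|A\xi_j-B\xi_j\|^2\Big)^{1/2}
\quad\mbox{for }A,B\in B(\cH).
\]
This metric gives the strong topology on bounded sets.
For automorphisms we write $d(\theta,\si):=d(U(\theta),U(\si))$.
Note that $d^2\leq4$ on unitaries and on automorphisms.

\subsection{Flows and cocycles}
A \emph{flow} is a continuous homomorphism $\al\colon\R\to\Aut(\cM)$.
An \emph{$\al$-cocycle} is a continuous map $u\colon\R\to\MU$
with $u_{s+t}=u_s\al_s(u_t)$, and $Z^1(\al)$ is the set of them.
The \emph{perturbation} of $\al$ by $u$ is the flow
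$\al^u_t:=\Ad u_t\circ\al_t$.
One checks at once that $u^*\in Z^1(\al^u)$,
and that $cu\in Z^1(\al)$ and $(\al^u)^c=\al^{cu}$ for $c\in Z^1(\al^u)$.
We write $\theta\al\theta^{-1}$ for the flow
$t\mapsto\theta\circ\al_t\circ\theta^{-1}$.
Flows $\al$ and $\be$ are \emph{strongly cocycle conjugate}
if $\al^u=\theta\be\theta^{-1}$
for some $u\in Z^1(\al)$ and $\theta\in\oInt(\cM)$.

Flows and cocycles are given the topology of uniform convergence
on compact sets.
Thus $a^n\to a$ if and only if $a^n_{t_n}\to a_t$ whenever $t_n\to t$.
The set of flows is closed in $C(\R,\Aut(\cM))$,
and $Z^1(\al)$ is closed in $C(\R,\MU)$, so both are Polish spaces.

Let $\mu$ be the probability measure $\frac12e^{-|t|}\,dt$ on $\R$.
The next lemma is a standard fact of Trotter--Kato type.

\begin{lem}\label{lem:mean}
Let $\al$ be a flow.
\begin{enumerate}
\item
If flows $\ga^n$ satisfy $\int d(\ga^n_t,\al_t)^2\,d\mu(t)\to0$,
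then $\ga^n\to\al$.
\item
If $c^n\in Z^1(\al)$ satisfy $\int d(c^n_t,1)^2\,d\mu(t)\to0$,
then $c^n\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\rho_t:=U(\al_t)$, and let $\rho^n_t$ be $U(\ga^n_t)$ in (1)
and $c^n_tU(\al_t)$ in (2).
These are continuous one-parameter unitary groups.
Passing to subsequences, we may assume that $\rho^n_t\to\rho_t$ strongly
for almost every $t$.
For $\xi\in\cH$ and $\de>0$, put
$\eta:=\int_0^\de\rho_s\xi\,ds$ and $\eta_n:=\int_0^\de\rho^n_s\xi\,ds$.
By dominated convergence, $\eta_n\to\eta$ and
\[
\sup_{|t|\leq T}\|\rho^n_t\eta-\rho_t\eta\|
\leq\|\eta-\eta_n\|+\int_{-T}^{T+\de}\|\rho^n_s\xi-\rho_s\xi\|\,ds\to0
\]
for every $T>0$.
The vectors $\eta$ are total in $\cH$,
so $\rho^n_{t_n}\to\rho_t$ strongly whenever $t_n\to t$.
This gives both statements.
\end{proof}

\section{Rohlin flows}

We first recall \cite[Definitions 3.1, 3.4, 3.9 and 4.1]{MT}
in the case of a flow $\al$.
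Let $\om$ be a free ultrafilter on $\N$.
A bounded sequence $(x^\nu)_\nu$ in $\cM$ is \emph{$\om$-central}
if $\lim_{\nu\to\om}\|x^\nu\vph-\vph x^\nu\|=0$ for all $\vph\in\cM_*$.
These sequences form a C$^*$-algebra.
Its quotient by the sequences that tend to $0$ strongly$*$ along $\om$
is a von Neumann algebra $\cM_\om$ \cite{Co},
on which each $\al_t$ acts termwise.

A sequence of maps $g^\nu\colon K\to\cM$, where $K\subset\R$,
is \emph{$\om$-equicontinuous} if for each strong$*$ neighborhood $O$ of $0$
there are $\de>0$ and $W\in\om$ such that $g^\nu(s)-g^\nu(t)\in O$
whenever $s,t\in K$, $|s-t|<\de$ and $\nu\in W$.
A bounded sequence $(x^\nu)_\nu$ is \emph{$(\al,\om)$-equicontinuous}
if every Borel set $E\subset\R$ of finite Lebesgue measure contains
compact sets $K$, with $E\setminus K$ of arbitrarily small measure,
on which the maps $t\mapsto\al_t(x^\nu)$ are $\om$-equicontinuous.
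The elements of $\cM_\om$ that are represented by such sequences
form $\cM_{\om,\al}$.

\begin{defn}
A flow $\al$ is a \emph{Rohlin flow} if for each $p\in\R$
some unitary $v\in\cM_{\om,\al}$ satisfies $\al_t(v)=e^{ipt}v$
for all $t\in\R$.
\end{defn}

We will use only the following consequence of this definition
(cf.\ \cite[Lemma 4.4]{MT}).
Call a sequence $(v_n)_n$ in $\MU$ a \emph{Rohlin sequence} for $(\al,p)$ if
\begin{equation}\label{eq:R}
\Ad v_n\to\id,
\qquad
v_n^*\al_t(v_n)\to e^{ipt}\ \mbox{ strongly for each }t\in\R.
\end{equation}
We say that $\al$ has \emph{property} (R)
if there is a Rohlin sequence for $(\al,p)$ for every $p\in\R$.

\begin{lem}\label{lem:sequence}
Every Rohlin flow has property {\rm(R)}.
\end{lem}
\begin{proof}
Let $v$ be as in the definition, with an $(\al,\om)$-equicontinuous
representing sequence $(x^\nu)_\nu$.
Take a compact set $K$ of positive measure on which the maps
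$t\mapsto\al_t(x^\nu)$ are $\om$-equicontinuous.
For each $t$ we have $\al_t(x^\nu)-e^{ipt}x^\nu\to0$ strongly along $\om$.
Covering $K$ by finitely many short intervals,
we see that this convergence is uniform on $K$.
Write $v=e^{ih}$ with $h=h^*\in\cM_\om$, and represent $h$
by a self-adjoint sequence $(h^\nu)_\nu$.
The unitaries $y^\nu:=e^{ih^\nu}$ form an $\om$-central sequence
representing $v$, so
\[
d(\Ad y^\nu,\id)+d(y^\nu,x^\nu)
+\sup_{t\in K}d(\al_t(x^\nu),e^{ipt}x^\nu)\to0
\quad\mbox{as }\nu\to\om.
\]
Choose $\nu_n$ for which this quantity is less than $1/n$,
and put $v_n:=y^{\nu_n}$.
Then $\Ad v_n\to\id$, and the $\al$-cocycles
$b^n_t:=e^{-ipt}v_n^*\al_t(v_n)$ satisfy $b^n_t\to1$ for $t\in K$.
By the cocycle identity, $\{t\mid b^n_t\to1\}$ is a subgroup of $\R$.
It contains $K-K$, which is a neighborhood of $0$ by Steinhaus' theorem.
Hence it is $\R$.
\end{proof}

\begin{lem}\label{lem:stable}
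Let $(v_n)_n$ be a Rohlin sequence for $(\al,p)$.
\begin{enumerate}
\item
For $k\in\Z$, $(v_n^k)_n$ is a Rohlin sequence for $(\al,kp)$.
\item
For $u\in Z^1(\al)$, $(v_n)_n$ is a Rohlin sequence for $(\al^u,p)$.
In particular, property {\rm(R)} passes to perturbations.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Ad v_n^k\to\id$ for all $k$. Now (1) follows from the identity
\[
v_n^{-k-1}\al_t(v_n^{k+1})
=\Ad v_n^{-k}\big(v_n^*\al_t(v_n)\big)\cdot v_n^{-k}\al_t(v_n^k)
\]
by induction upward and downward from $k=0$.
For (2), use
$v_n^*\al^u_t(v_n)=\Ad v_n^*(u_t)\cdot v_n^*\al_t(v_n)\cdot u_t^*$.
\end{proof}

\section{Classification of Rohlin flows}

\subsection{Averaging over rotations}
For $S>0$, let $\T_S:=\R/S\Z$, with normalized Haar measure $m$.
We identify $\T_S$ with $[0,S)$, and extend maps on $[0,S)$ periodically.

In the next lemma, $w_n(s)$ should be thought of as
the function $f$ evaluated at a Rohlin unitary rotated by $s$.
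The point is that the translation $s\mapsto s-t$ occurs only on the right-hand
sides.

\begin{lem}[Averaging lemma]\label{lem:average}
Let $\al$ be a flow with property {\rm(R)},
and let $f\colon\T_S\to\MU$ be a Borel map.
Then there are norm continuous maps $w_n\colon\T_S\to\MU$ such that
the following hold as $n\to\infty$,
for all $t\in\R$, $x\in\MU$ and $\theta\in\Aut(\cM)$:
\begin{equation}\label{eq:A1}
\int d(\Ad w_n(s),\id)^2\,dm(s)\to\int d(\Ad f(s),\id)^2\,dm(s),
\end{equation}
\begin{multline}\label{eq:A2}
\int d\big(w_n(s)^*x\,\al_t(w_n(s)),1\big)^2\,dm(s)\\
\to\int d\big(f(s)^*x\,\al_t(f(s-t)),1\big)^2\,dm(s),
\end{multline}
\begin{multline}\label{eq:A3}
\int d\big(\Ad w_n(s)\circ\al_t\circ\Ad w_n(s)^*,\theta\big)^2\,dm(s)\\
\to\int d\big(\Ad f(s)\circ\al_t\circ\Ad f(s-t)^*,\theta\big)^2\,dm(s).
\end{multline}
\end{lem}
\begin{proof}
Let $\cK:=L^2(\T_S,m;\cH)$, and regard $\cH\subset\cK$
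as the constant functions.
Operators on $\cH$, including $J$ and $U_t:=U(\al_t)$, act on $\cK$ pointwise.
So does $\cN:=\cM\mathbin{\overline{\otimes}}L^\infty(\T_S)$,
which contains $f$.
Define unitaries $\tU_t$ on $\cK$ by $(\tU_t\zeta)(s):=U_t\zeta(s-t)$.

Put $p:=2\pi/S$ and $z(s):=e^{-ips}$,
and take a Rohlin sequence $(v_n)_n$ for $(\al,p)$.
Since $\cK=\bigoplus_{k\in\Z}z^k\cH$, the formula
\[
V_n(z^k\xi):=z^kv_n^k\xi\quad\mbox{for }k\in\Z,\ \xi\in\cH
\]
defines a unitary $V_n$ on $\cK$.
It fixes $\cH$ pointwise, and $V_n^*(zv_n)V_n=z$.
For a bounded sequence of linear or antilinear operators $A_n$ on $\cK$,
we write $A_n\rightsquigarrow A$ if $V_n^*A_nV_n\to A$ strongly.
This relation respects sums and products,
and it respects adjoints when $A_n$ and $A$ are unitaries.
By Lemma \ref{lem:stable} (1), we have for $a\in\cM$
\begin{align*}
V_n^*aV_n(z^k\xi)&=z^k\Ad v_n^{-k}(a)\xi\to a(z^k\xi),\\
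V_n^*JV_n(z^k\xi)&=z^{-k}U(\Ad v_n^k)J\xi\to J(z^k\xi),\\
V_n^*U_tV_n(z^k\xi)&=z^kv_n^{-k}\al_t(v_n^k)U_t\xi
\to e^{ikpt}z^kU_t\xi=\tU_t(z^k\xi).
\end{align*}
Thus
\begin{equation}\label{eq:basic}
zv_n\rightsquigarrow z,\qquad
a\rightsquigarrow a,\qquad
J\rightsquigarrow J,\qquad
U_t\rightsquigarrow\tU_t.
\end{equation}

Let $\cC$ be the set of norm continuous maps $\T_S\to\MU$.
We claim that there are $w_n\in\cC$ with $w_n\rightsquigarrow f$.
Suppose first that $f=e^{ih}$, where $h=\sum_ka_kz^k$ is a self-adjoint
trigonometric polynomial with coefficients in $\cM$.
Put $h_n:=\re\sum_ka_k(zv_n)^k$.
Then $h_n\rightsquigarrow h$ by (\ref{eq:basic}),
so $w_n:=e^{ih_n}\in\cC$ satisfies $w_n\rightsquigarrow f$.
By Kaplansky's density theorem, these unitaries $e^{ih}$ are strongly dense
in $\cN^{\rm U}$.
Take any metric for the strong topology on the unitary group of $\cK$.
The function $g\mapsto\limsup_n\mathrm{dist}(g,V_n^*\cC V_n)$
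is 1-Lipschitz and vanishes on a dense subset of $\cN^{\rm U}$.
So it vanishes at every $f$, which proves the claim.

Put $W_n:=w_nJw_nJ$ and $F:=fJfJ$.
These operators act pointwise by $U(\Ad w_n(s))$ and $U(\Ad f(s))$.
Taking products, we get
\[
W_n\rightsquigarrow F,\quad
w_n^*xU_tw_nU_t^*\rightsquigarrow f^*x\tU_tf\tU_t^*,\quad
W_nU_tW_n^*\rightsquigarrow F\tU_tF^*.
\]
At a constant $\xi\in\cH$, the last two limits take the values
\begin{align*}
(f^*x\tU_tf\tU_t^*\xi)(s)&=f(s)^*x\,\al_t(f(s-t))\xi,\\
(F\tU_tF^*\xi)(s)&=U\big(\Ad f(s)\circ\al_t\circ\Ad f(s-t)^*\big)\xi.
\end{align*}
Finally, let $A_n\rightsquigarrow A$ and $B\in B(\cH)$.
Since $V_n$ fixes both $\xi_j$ and $B\xi_j$,
\[
\sum_j\|A_n\xi_j-B\xi_j\|_\cK^2
=\sum_j\|V_n^*A_nV_n\xi_j-B\xi_j\|_\cK^2
\to\sum_j\|A\xi_j-B\xi_j\|_\cK^2.
\]
Applied to the three sequences above, with $B=1$, $1$ and $U(\theta)$
respectively, this is (\ref{eq:A1}), (\ref{eq:A2}) and (\ref{eq:A3}).
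\end{proof}

In both applications of the lemma, the error comes from the set
\[
E_S:=\{(s,t)\in[0,S)\times\R\mid s-t\notin[0,S)\},
\]
whose measure satisfies
\begin{equation}\label{eq:boundary}
(m\times\mu)(E_S)\leq\int\frac{|t|}{S}\,d\mu(t)=\frac1S.
\end{equation}

\subsection{Approximation by coboundaries}

\begin{prop}\label{prop:dense}
Let $\al$ be a flow with property {\rm(R)}, and let $\be$ be a flow
with $\be_t\al_{-t}\in\oInt(\cM)$ for all $t\in\R$.
Then $\be$ is a limit of perturbations of $\al$
by cocycles of the form $t\mapsto w\al_t(w^*)$ with $w\in\MU$.
\end{prop}
\begin{proof}
Let $\vep>0$ and $S>4/\vep$.
The map $s\mapsto\be_s\al_{-s}$ is continuous with values in $\oInt(\cM)$.
So there are step functions $f_k\colon[0,S)\to\MU$ such that
$\Ad f_k(s)\to\be_s\al_{-s}$ for each $s\in[0,S)$.
If $s$ and $s-t$ both lie in $[0,S)$, then
\[
\Ad f_k(s)\circ\al_t\circ\Ad f_k(s-t)^*
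\to\be_s\al_{-s}\,\al_t\,\al_{s-t}\be_{t-s}=\be_t.
\]
By dominated convergence and (\ref{eq:boundary}), some $f=f_k$ satisfies
\[
\iint d\big(\Ad f(s)\circ\al_t\circ\Ad f(s-t)^*,\be_t\big)^2
\,dm(s)\,d\mu(t)<\vep.
\]
Apply Lemma \ref{lem:average} to $f$, and integrate (\ref{eq:A3}),
with $\theta=\be_t$, against $d\mu(t)$.
By dominated convergence and Fubini's theorem,
there are $n$ and $s$ such that $w:=w_n(s)$ satisfies
\[
\int d(\Ad w\circ\al_t\circ\Ad w^*,\be_t)^2\,d\mu(t)<\vep.
\]
Since $\Ad w\circ\al_t\circ\Ad w^*=\Ad(w\al_t(w^*))\circ\al_t$
and $\vep$ is arbitrary, Lemma \ref{lem:mean} (1) finishes the proof.
\end{proof}

\subsection{Approximate vanishing of 1-cocycles}

\begin{prop}\label{prop:vanish}
Let $\al$ be a flow with property {\rm(R)}, and let $\cV$ be a neighborhood
of $(\id,1)$ in $\oInt(\cM)\times Z^1(\al)$.
Then $\al$ has an open neighborhood $\cW$ in the space of flows
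such that every perturbation $\al^u\in\cW$ can be written as
$\si\al^c\si^{-1}$ with $(\si,c)\in\cV$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:mean} (2), there is $\vep>0$ such that $\cV$ contains
every pair $(\si,c)$ with
\begin{equation}\label{eq:small}
d(\si,\id)^2+\int d(c_t,1)^2\,d\mu(t)<2\vep.
\end{equation}
Take $S>4/\vep$, and let $\cW$ be the open set of flows $\ga$ with
\[
\max_{0\leq s\leq S}d(\ga_s\al_{-s},\id)^2<\vep.
\]

Suppose that $\al^u\in\cW$, and put $f(s):=u_s$ for $s\in[0,S)$.
Then $\Ad f(s)=\al^u_s\al_{-s}$ for these $s$.
Outside $E_S$, the cocycle identity gives $f(s)^*u_t\al_t(f(s-t))=1$.
Hence by (\ref{eq:boundary}),
\[
\int\Big(d(\Ad f(s),\id)^2
+\int d\big(f(s)^*u_t\al_t(f(s-t)),1\big)^2\,d\mu(t)\Big)\,dm(s)<2\vep.
\]
Apply Lemma \ref{lem:average} to $f$.
Integrate (\ref{eq:A2}), with $x=u_t$, against $d\mu(t)$,
and add (\ref{eq:A1}).
As before, we find $w=w_n(s)$ such that $\si:=\Ad w$ and the $\al$-cocycle
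$c_t:=w^*u_t\al_t(w)$ satisfy (\ref{eq:small}).
Thus $(\si,c)\in\cV$, and
\[
\si\circ\al^c_t\circ\si^{-1}=\Ad(wc_t\al_t(w^*))\circ\al_t=\al^u_t.
\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

A subset of a topological space is \emph{somewhere dense}
if its closure has non-empty interior.

\begin{lem}\label{lem:meet}
Let $X$ be a metric space, and let $Y_0,Y_1$ be non-empty complete metric
spaces.
Let $q_i\colon Y_i\to X$, $i=0,1$, be continuous maps with dense ranges
that send non-empty open sets to somewhere dense sets.
Then the ranges of $q_0$ and $q_1$ intersect.
\end{lem}
\begin{proof}
Read the indices of $Y_n$ and $q_n$ modulo $2$.
Starting from $O_0:=Y_0$ and $O_1:=Y_1$,
we construct non-empty open sets $O_n\subset Y_n$ with
\begin{equation}\label{eq:nested}
q_n(O_n)\subset\overline{q_{n-1}(O_{n-1})}\quad\mbox{for }n\geq1.
\end{equation}
For $n=1$ this holds by density.
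Given $O_n$, the interior $D$ of $\overline{q_n(O_n)}$ is non-empty,
and it meets $q_{n-1}(O_{n-1})$ by (\ref{eq:nested}).
Let $O_{n+1}$ be an open ball of radius at most $1/n$
whose closure lies in $O_{n-1}\cap q_{n-1}^{-1}(D)$.
Then (\ref{eq:nested}) holds for $n+1$.

By completeness, there are $y_0\in\bigcap_kO_{2k}$
and $y_1\in\bigcap_kO_{2k+1}$.
By (\ref{eq:nested}), $q_1(y_1)$ lies in
$\bigcap_k\overline{q_0(O_{2k})}$,
which is $\{q_0(y_0)\}$ since $q_0$ is continuous.
\end{proof}

\begin{thm}\label{thm:main}
For Rohlin flows $\al$ and $\be$ on $\cM$, the following are equivalent:
\begin{enumerate}
\item $\al$ and $\be$ are strongly cocycle conjugate;
\item $\al_t\be_{-t}\in\oInt(\cM)$ for every $t\in\R$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be the space of flows that induce the same homomorphism
$\R\to\Aut(\cM)/\oInt(\cM)$ as $\al$.
It is invariant under perturbation and under conjugation by $\oInt(\cM)$,
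and (2) says that $\be\in X$.
So (1) implies (2).

Assume (2).
By Lemma \ref{lem:sequence}, $\al$ and $\be$ have property (R).
Consider the following continuous map on a Polish space:
\[
q_\al\colon\oInt(\cM)\times Z^1(\al)\to X,
\qquad q_\al(\theta,u):=\theta\al^u\theta^{-1}.
\]
Its range is dense by Proposition \ref{prop:dense}.
We show that $q_\al(O)$ is somewhere dense
whenever $O$ is a non-empty open set.

Take $(\theta,u)\in O$.
The flow $\ga:=\al^u$ has property (R) by Lemma \ref{lem:stable} (2), and
\[
\cV:=\{(\si,c)\in\oInt(\cM)\times Z^1(\ga)\mid(\theta\si,cu)\in O\}
\]
is a neighborhood of $(\id,1)$.
Let $\cW$ be the neighborhood of $\ga$ that
Proposition \ref{prop:vanish} gives for $\cV$.
A perturbation $\ga'$ of $\ga$ that lies in $\cW$
equals $\si\ga^c\si^{-1}$ for some $(\si,c)\in\cV$, and therefore
\[
\theta\ga'\theta^{-1}=q_\al(\theta\si,cu)\in q_\al(O).
\]
By Proposition \ref{prop:dense} applied to $\ga$,
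these $\ga'$ are dense in $\cW\cap X$.
Hence the closure of $q_\al(O)$ contains
$\theta(\cW\cap X)\theta^{-1}$, a non-empty open subset of $X$.

The same argument applies to
$q_\be\colon\oInt(\cM)\times Z^1(\be)\to X$.
By Lemma \ref{lem:meet}, we have
$q_\al(\theta_0,u)=q_\be(\theta_1,v)$ for some $(\theta_0,u)$
and $(\theta_1,v)$.
That is, $\al^u=\theta\be^v\theta^{-1}$ with
$\theta:=\theta_0^{-1}\theta_1\in\oInt(\cM)$.
Since $v^*\in Z^1(\be^v)$, the path $c_t:=\theta(v_t^*)$
is an $\al^u$-cocycle.
Then $cu\in Z^1(\al)$ and $\al^{cu}=\theta\be\theta^{-1}$,
which proves (1).
\end{proof}

\section{Concluding remarks}

The argument above also shows that the Rohlin flows are generic
within their class modulo $\oInt(\cM)$.

\begin{cor}
Let $\al$ be a Rohlin flow, and let $X$ be the Polish space of flows $\ga$
with $\ga_t\al_{-t}\in\oInt(\cM)$ for all $t\in\R$.
Then the strong cocycle conjugacy class of $\al$ is comeager in $X$.
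\end{cor}
\begin{proof}
This class is the range of $q_\al$.
A continuous image of a Polish space in a Polish space has the Baire property
\cite[Theorem 21.6]{Ke}.
So if the class were not comeager, its intersection with some non-empty open
set $D\subset X$ would be covered by countably many closed nowhere dense
sets $F_n$.
The open set $q_\al^{-1}(D)$ is non-empty because $q_\al$ has dense range.
By Baire's theorem, some $q_\al^{-1}(F_n)$ would then contain
a non-empty open set $O$.
This is impossible, since $q_\al(O)$ is somewhere dense
by the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
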